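\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\cl}{\stackrel{\mathcal L}{\longrightarrow}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\calL}{\mathcal L}
\newcommand{\calG}{\mathcal G}
\newcommand{\calB}{\mathcal B}
\newcommand{\calN}{\mathcal N}
\newcommand{\calK}{\mathcal K}

\title{A wavelet Whittle estimator attaining the exact minimax risk for the memory parameter of a nonstationary linear time series}
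\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate the memory parameter $d_0$ of a time series whose spectrum is constrained only by a H\"older condition of order $\beta$ at frequency zero. A local Whittle estimator built on narrow-band wavelets is shown to be asymptotically normal with variance $1/4$ for every real $d_0$, no bound on $d_0$ being known. The process may be linear with martingale difference innovations. These need $(4\beta+2)/(\beta+1)<4$ moments, an exponent which cannot be lowered, or only two moments if the transfer function is smooth. We then determine the exact asymptotic minimax risk over all estimators, for which only the rate was known. For a general loss it is the minimax risk in a white noise model. For the larger of the two tail probabilities of the error it is explicit, and a weighted wavelet Whittle estimator attains it.
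\end{abstract}

\section{Introduction}

Write $\chi(\lambda)=|1-e^{-i\lambda}|$ and let $\Delta$ be the difference operator. A real process $X=\{X_\tau,\tau\in\Z\}$ has memory parameter $d_0\in\R$ and generalized spectral measure
\[
\nu(d\lambda)=\chi(\lambda)^{-2d_0}\nu^*(d\lambda),\qquad\lambda\in[-\pi,\pi],
\]
if $\Delta^kX$ is covariance stationary with spectral measure $\chi^{2k}\nu$ for all nonnegative integers $k>d_0-1/2$. Here $\nu^*$ is a finite symmetric measure. Given $\beta>0$, $\gamma>0$ and $\varepsilon\in(0,\pi]$, we assume that $\nu^*\in\mathcal H(\beta,\gamma,\varepsilon)$. This means that $\nu^*$ has a density $g$ on $[-\varepsilon,\varepsilon]$, with $g(0)>0$ and
\begin{equation}\label{eq:holder}
|g(\lambda)/g(0)-1|\le\gamma|\lambda|^\beta,\qquad|\lambda|<\varepsilon .
\end{equation}
The problem is to estimate $d_0$ from $X_1,\dots,X_n$.

Giraitis, Robinson and Samarov \cite{GRS97} identified the minimax rate, $n^{-\beta/(1+2\beta)}$. Two families of Whittle estimators have been studied in this setting.
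\begin{enumerate}
\item[(1)] The Fourier estimator of Robinson \cite{Rob95}, based on $m$ frequencies, has asymptotic variance $1/(4m)$ for $|d_0|<1/2$. Andrews and Sun \cite{AS04} reached the optimal rate with estimators of this type, and \cite{SP05,ADG07} kept the variance $1/(4m)$ on larger ranges of $d_0$, specified in advance. These results assume four moments and a smooth transfer function.
\item[(2)] The wavelet estimator of Moulines, Roueff and Taqqu \cite{MRT08} needs no smoothness beyond \eqref{eq:holder}. They proved that it is rate optimal for linear processes with four moments and asymptotically normal for Gaussian processes. Roueff and Taqqu \cite{RT09} extended the central limit theorem to i.i.d.\ innovations with four moments; see \cite{Gan20,AG21} for multivariate series and \cite{FMRT09} for a survey. The wavelet confines $d_0$ to a bounded interval. The variance depends on $d_0$ and, when all coarse scales are used, is at least $(8\log^22)^{-1}/m\approx0.2602/m$ \cite[Section~4.2]{MRT08}.
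\end{enumerate}
To our knowledge, the constant in the minimax risk has not been determined, and so no estimator was known to be optimal in more than its rate.

We keep the contrast of \cite{MRT08}, but let the wavelet become narrower in frequency as $n$ grows, use all integer scales, and attach weights to the scales. The resulting estimator satisfies a central limit theorem for all $d_0\in\R$, with fewer than four moments and, for equal weights, with variance $1/(4m)$ (Theorem~\ref{thm:clt}). With explicit unequal weights it attains the exact minimax risk for tail probabilities (Theorem~\ref{thm:tail}). We also find the exact minimax risk for general losses (Theorem~\ref{thm:loss}) and show that our moment exponent is sharp (Theorem~\ref{thm:moment}).

The closest precedent for the minimax results concerns another problem. Drees \cite{Dre01} used a white noise limit experiment to bound the minimax risk for the extreme value index from above and below. The form of our weights goes back to Sacks and Ylvisaker \cite{SY78}, and their optimality is proved by the method of hardest one-dimensional subfamilies \cite{Don94}. Weighted Fourier estimators were studied in \cite{RH03}. Spectral estimation is known to be asymptotically equivalent to white noise for smooth densities bounded away from zero and infinity \cite{GNZ10}, which is not the situation here.

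Section~\ref{sec:wav} describes the wavelets and the processes. The main results are stated in Section~\ref{sec:main} and discussed in Section~\ref{sec:disc}. Section~\ref{sec:scal} studies the scalogram, Section~\ref{sec:lower} gives a lower bound for Gaussian processes, and Section~\ref{sec:limit} treats the limit model. The theorems are proved in Section~\ref{sec:proofs}.

\section{The wavelet analysis}\label{sec:wav}

The bandwidth $m=m_n$ is a real number such that
\begin{equation}\label{eq:band}
m\to\infty,\qquad m^{1+2\beta}=O(n^{2\beta}).
\end{equation}
We set
\[
h=2\pi m/n,\qquad M=\lceil\log m\rceil,\qquad Q=\lceil m^{1/3}\rceil,\qquad\delta=m^{-1/12},
\]
where $\log$ is the natural logarithm. Note that $h^\beta=O(m^{-1/2})$. Let $D_p(x)=p^{-1}\sum_{j=0}^{p-1}e^{-ijx}$. The wavelet at the integer scale $p>2Q$ is the filter with transfer function
\[
H_p(\xi)=\sum_{j=0}^{M(p-1)}H_{p,j}e^{-ij\xi}=c_pD_p(\xi-\lambda_p)^M,\qquad\lambda_p=2\pi Q/p,
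\]
where $c_p>0$ is chosen so that $\int_{-\pi}^\pi|H_p|^2=1$. This is a discrete B-spline modulated at frequency $\lambda_p$. Since $D_p(-\lambda_p)=0$, the factor $(1-e^{-i\xi})^M$ divides $H_p$, so the wavelet has $M$ vanishing moments. Powers of $D_p$ were used as tapers in \cite{Vel99}. The wavelet coefficients are $W_{p,\tau}=\sum_jH_{p,j}X_{\tau-j}$. As in \cite{Per95}, we do not decimate them.

It is convenient to index the scales by $t\in[\delta,T]$, where $T$ is a constant. Put
\[
p(t)=\lceil2\pi Q/(ht)\rceil,\qquad\lambda(t)=\lambda_{p(t)},\qquad L=Mp(\delta),\qquad N=n-L+1 .
\]
Then $\lambda(t)\sim ht$ uniformly in $t$, and
\begin{equation}\label{eq:length}
p(\delta)=O(m^{5/12}/h),\qquad L=o(nm^{-1/2}).
\end{equation}
For large $n$, the \emph{scalogram}
\[
S(t)=N^{-1}\sum_{\tau=L}^n|W_{p(t),\tau}|^2,\qquad\delta\le t\le T,
\]
is well defined and depends only on $X_1,\dots,X_n$. It is a step function of $t$.

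We now describe the processes. For a sequence $a$, let $\hat a(\lambda)=\sum_ja_je^{-ij\lambda}$. Define
\[
q_\beta=\frac{4\beta+2}{\beta+1}\in(2,4).
\]

\begin{condition}\label{cond}
For some positive integer $k>d_0$, the process $\Delta^kX$ is centered and its spectral projection on $[-\varepsilon,\varepsilon]$ equals $\sum_{s\in\Z}a_{\tau-s}Z_s$. Here $a\in\ell^2(\Z)$ is real, and $\{Z_s\}$ is adapted to a filtration $\{\mathcal F_s\}$ with $\E[Z_s\mid\mathcal F_{s-1}]=0$ and $\E[Z_s^2\mid\mathcal F_{s-1}]=1$. Moreover, one of the following holds:
\begin{enumerate}
\item[(L-1)] $\{|Z_s|^{q_\beta}\}$ is uniformly integrable;
\item[(L-2)] $\{Z_s^2\}$ is uniformly integrable, and $\hat a$ is differentiable on $(0,\varepsilon)$ with $|\hat a'(\lambda)|\le C_0|\hat a(\lambda)|/\lambda$.
\end{enumerate}
\end{condition}

Every Gaussian process with $\nu^*\in\mathcal H(\beta,\gamma,\varepsilon)$ satisfies (L-1), on an enlarged probability space if necessary. So does every such process having a difference which is a moving average of i.i.d.\ variables with $q_\beta$ moments. This covers the central limit theorems of \cite{MRT08,RT09}. The smoothness in (L-2) is that assumed in \cite{Rob95}.

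To state uniform results, fix a compact interval $I$ with nonempty interior, a positive integer $k>\max I$, a constant $C_0>2\pi$, and moduli of uniform integrability for (L-1) and (L-2) which are satisfied by the standard normal law. Let $\calL$ be the class of processes with
\[
d_0\in I,\qquad\nu^*\in\mathcal H(\beta,\gamma,\varepsilon),\qquad\nu^*([-\pi,\pi])\le C_0g(0),
\]
which satisfy Condition~\ref{cond} with these constants and moduli. Let $\calG$ be the class of its Gaussian members. Any single process with $\nu^*\in\mathcal H(\beta,\gamma,\varepsilon)$ satisfying Condition~\ref{cond} belongs to some class $\calL$. In limit statements, \emph{$X$ may vary with $n$ within $\calL$}. Constants $C$ and the terms $O(\cdot)$, $o(\cdot)$ are uniform over $\calL$.

Put
\[
f_0(\lambda)=g(0)\chi(\lambda)^{-2d_0},\qquad R(t)=\frac{S(t)}{f_0(\lambda(t))},\qquad b_n(t)=\sqrt m\Big(\frac{g(ht)}{g(0)}-1\Big)\1(ht<\varepsilon).
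\]
Thus $|b_n(t)|\le\gamma\sqrt m\,h^\beta t^\beta\le Ct^\beta$. Integrals and norms of functions of $t$ are taken over $(0,\infty)$, and $\|\cdot\|$ is the $L^2$ norm. A sequence of real functions $v_n$ is called \emph{admissible with limit $v$} if $v_n$ vanishes outside $[\delta,T]$, $\sup|v_n|\le C\log^2m$ and $\|v_n-v\|\to0$. The next result is proved in Section~\ref{sec:scal}.

\begin{proposition}\label{prop:scal}
Assume \eqref{eq:band} and $X\in\calL$, and let $v_n$ be admissible with limit $v$. Then $\sup_t\E R(t)\le C$ for large $n$, and:
\begin{enumerate}
\item[(a)] $\int v_nR\to\int v$ in probability;
\item[(b)] if $\int v_n=0$ for all $n$, then $\sqrt m\int v_nR-\int vb_n\cl\calN(0,\|v\|^2)$;
\item[(c)] if $X\in\calG$, then $\sqrt m\int v_n(R-1)$ is bounded in $L^r(\P)$ for every $r<\infty$.
\end{enumerate}
\end{proposition}

\section{Asymptotic behavior of the weighted wavelet Whittle estimator}\label{sec:main}

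A \emph{weight} is a measurable function $u:(0,\infty)\to[0,1]$ which vanishes outside some interval $(0,T]$ and has $\int u>0$. Let $x(t)=\log\{\chi(\lambda(t))/h\}$ and $\bar x=\int_\delta^Tux/\int_\delta^Tu$. The estimator is
\begin{equation}\label{eq:est}
\hat d_{u,m}=\mathop{\mathrm{Argmin}}_{d\in\R}\ \log\int_\delta^Tu(t)\,e^{2d(x(t)-\bar x)}S(t)\,dt .
\end{equation}
We take any minimizer, and $0$ if there is none. The integral is a finite sum over the scales, and the contrast is convex in $d$. Apart from the weight, it is the profile pseudo-likelihood of \cite{MRT08} applied to our coefficients. It does not involve $I$ or $k$. Define
\[
\mu_u=\frac{\int u(t)\log t\,dt}{\int u},\qquad J_u=\int u(t)(\log t-\mu_u)^2dt,\qquad w_u(t)=\frac{u(t)(\mu_u-\log t)}{2J_u}.
\]

\begin{theorem}[CLT]\label{thm:clt}
Assume \eqref{eq:band} and $X\in\calL$. For every weight $u$,
\[
\sqrt m\,(\hat d_{u,m}-d_0)-\int w_ub_n\cl\calN(0,\|w_u\|^2).
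\]
\end{theorem}

For $u=\1_{(0,1]}$ we have $\mu_u=-1$, $J_u=1$ and $\|w_u\|^2=1/4$, which gives the following.

\begin{corollary}\label{cor}
Let $X$ have any memory parameter $d_0\in\R$, let $\nu^*\in\mathcal H(\beta,\gamma,\varepsilon)$, and assume Condition~\ref{cond}. Take $u=\1_{(0,1]}$. If $m\to\infty$ and $m^{1+2\beta}/n^{2\beta}\to0$, then
\[
\sqrt m\,(\hat d_{u,m}-d_0)\cl\calN(0,1/4).
\]
If $m\asymp n^{2\beta/(1+2\beta)}$, then $\hat d_{u,m}-d_0=O_\P(n^{-\beta/(1+2\beta)})$.
\end{corollary}

We turn to the minimax risk. The natural normalization is the bandwidth for which $\gamma\sqrt m\,h^\beta=1$, namely
\[
m_*=\gamma^{-2/(1+2\beta)}(n/2\pi)^{2\beta/(1+2\beta)}.
\]
For $\kappa>0$, consider
\begin{equation}\label{eq:opt}
u_\beta(t)=\Big(1-\frac{\kappa t^\beta}{|\log t|}\Big)_+,\qquad v_\beta(t)=-u_\beta(t)\log t,
\end{equation}
with $u_\beta(1)=0$. The integral $\int v_\beta$ is continuous in $\kappa$. It is positive for $\kappa\ge1/(e\beta)$ and tends to $-\infty$ as $\kappa\downarrow0$. We fix $\kappa=\kappa_\beta$ such that $\int v_\beta=0$, and set
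\[
C_\beta=2\|v_\beta\|(2\kappa_\beta)^{1/(2\beta)} .
\]
Below, $\Phi$ is the standard normal distribution function, and infima are over all estimators $\hat d$ based on $X_1,\dots,X_n$, randomized or not. The first criterion we use is due to Huber \cite{Hub68}.

\begin{theorem}[Exact constant]\label{thm:tail}
Let $\mathcal C=\calG$ or $\mathcal C=\calL$. For every $z>0$,
\[
\lim_{n\to\infty}\inf_{\hat d}\sup_{X\in\mathcal C}\max\Big\{\P\big(\sqrt{m_*}(\hat d-d_0)>z\big),\ \P\big(\sqrt{m_*}(\hat d-d_0)<-z\big)\Big\}=\Phi\big(-C_\beta z^{1+1/(2\beta)}\big).
\]
The limit is attained by the estimator \eqref{eq:est} with $u=u_\beta$ and $m=(2\kappa_\beta z)^{1/\beta}m_*$.
\end{theorem}

For other losses, the answer is given by the model
\begin{equation}\label{eq:wn}
dY(t)=\{c-2\theta\log t+b(t)\}\,dt+d\mathbb B(t),\qquad t>0,
\end{equation}
where $\mathbb B$ is a standard Brownian motion, $(c,\theta)\in\R^2$, and $b$ belongs to the set $\calB$ of measurable functions with $|b(t)|\le t^\beta$. A \emph{loss} is a continuous even function $\ell\ge0$, nondecreasing on $[0,\infty)$ and of at most polynomial growth. Let
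\[
\rho_\beta(\ell)=\inf_{\hat\theta}\sup_{c,\theta,b}\E\,\ell(\hat\theta-\theta)
\]
be the minimax risk in \eqref{eq:wn}, randomized estimators being allowed.

\begin{theorem}[Exact minimax risk]\label{thm:loss}
For every loss $\ell$,
\[
\lim_{n\to\infty}\inf_{\hat d}\sup_{X\in\calG}\E\,\ell\big(\sqrt{m_*}(\hat d-d_0)\big)=\rho_\beta(\ell).
\]
If $\ell$ is bounded, the same holds with $\calL$ in place of $\calG$.
\end{theorem}

The proof shows that $\rho_\beta(\ell)$ is approached by a wavelet Whittle estimator plus a bounded correction computed from the residual scalogram.

\begin{remark}
The limits in Theorems~\ref{thm:tail} and~\ref{thm:loss} do not depend on $I$, which may be arbitrarily short or long. Estimation is thus equally hard near every $d_0\in\R$, and nonstationarity and noninvertibility cost nothing. The limits do not depend on $\varepsilon$ or $C_0$ either.
\end{remark}

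Our last result explains the exponent $q_\beta$. For $q>2$, let $\calL_q$ be the class of stationary processes $X_\tau=\sum_{s\in\Z}a_{\tau-s}Z_s$ such that $|\hat a|^2$ is a positive multiple of $\chi^{-2d_0}$, $0\le d_0\le1/4$, and the $Z_s$ are i.i.d.\ with mean $0$, variance $1$ and $\|Z_s\|_q\le1+\|\calN(0,1)\|_q$. These processes have constant $g$, so they satisfy \eqref{eq:holder} for all $\beta$ and $\gamma$.

\begin{theorem}[Sharpness of the moment condition]\label{thm:moment}
For all $q>2$ and $\eta>0$, there is $c>0$ such that
\[
\liminf_{n\to\infty}\inf_{\hat d}\sup_{X\in\calL_q}\P\Big(|\hat d-d_0|\ge\frac{c\,n^{-(1-2/q)}}{\log n}\Big)\ge\frac12-\eta .
\]
\end{theorem}

Now $1-2/q<\beta/(1+2\beta)$ exactly when $q<q_\beta$. For such $q$, no estimator has the rate $n^{-\beta/(1+2\beta)}$ uniformly. So the exponent in (L-1) cannot be lowered, and the smoothness in (L-2) cannot be dropped.

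\section{Discussion}\label{sec:disc}

\subsection{The optimal weight}
The function $v_\beta$ is obtained by soft thresholding $-\log t$ at level $\kappa_\beta t^\beta$. The weight $u_\beta$ therefore discards a band of intermediate frequencies around $t=1$, where the information on $d_0$ does not pay for the possible bias. For $\beta=2$, numerical evaluation gives $\kappa_2\approx0.076$ and $C_2\approx1.91$. Equal weights with the best bandwidth give about $1.83$ in place of $C_2$.

\subsection{Quadratic loss}
For $\ell(y)=y^2$ the constant can be located explicitly. Write $v=v_\beta$, $\kappa=\kappa_\beta$, $J=J_{u_\beta}$ and $V=\int|v(t)|t^\beta dt$. We have $\mu_{u_\beta}=0$, and $|\log t|=|v(t)|+\kappa t^\beta$ wherever $v(t)\ne0$. Hence
\begin{equation}\label{eq:J}
w_{u_\beta}=v/(2J),\qquad J=\|v\|^2+\kappa V .
\end{equation}
Integration by parts gives $-\|v\|^2/2=\int tvv'=-\beta\kappa V$, so that $J=\|v\|^2(1+1/(2\beta))$. Put $s=(2\beta\kappa^2/\|v\|^2)^{1/(1+2\beta)}$ and $A_\beta=1/(4sJ)$.

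The linear rule $(2sJ)^{-1}\int v(t/s)\,dY(t)$ has maximal risk $(s^{2\beta}V^2+\|v\|^2/s)/(4J^2)=A_\beta$. Conversely, the drifts $2\theta v(t/s)$ with $|\theta|\le s^\beta/(2\kappa)$ belong to \eqref{eq:wn}. They form a bounded normal mean problem whose linear minimax risk is $(\kappa^2s^{-2\beta}+s\|v\|^2)^{-1}/4=A_\beta$. In such a problem, the linear minimax risk is at most $1.25$ times the minimax risk \cite{DLM90}. Thus
\[
0.8\,A_\beta\le\rho_\beta(y\mapsto y^2)\le A_\beta ,
\]
with $A_2\approx0.22$.

\subsection{Comparison with dyadic wavelets}
In \cite{MRT08}, the bandwidth corresponding to the finest scale $2^j$ is $m=n2^{-j}$, and the variances quoted in the Introduction use this convention. Corollary~\ref{cor} removes from their central limit theorem the Gaussian assumption, the restriction on $d_0$ and the logarithmic lower bound on $m$, and it lowers the variance to $1/4$. Their lower bound $0.2602$ shows that some change of the estimator was needed for this. The price is that the pyramidal algorithm is no longer available.

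The optimal procedures of Theorems~\ref{thm:tail} and~\ref{thm:loss} use $\beta$ and $\gamma$. We do not treat adaptation to these parameters, for which see \cite{GRS00}, and we have no closed form for $\rho_\beta(\ell)$.

\section{Asymptotic behavior of the scalogram}\label{sec:scal}

Let $K_p=|H_p|^2$, let $\Lambda_p=[\lambda_p-2\pi/p,\lambda_p+2\pi/p]=[\lambda_p(1-1/Q),\lambda_p(1+1/Q)]$ be its main lobe, and put $K^\circ_t=K_{p(t)}\1_{\Lambda_{p(t)}}$. For large $n$, all these lobes lie in $(0,\varepsilon)$. Define
\[
\Gamma v(s)=h\int_\delta^Tv(t)K^\circ_t(hs)\,dt,\qquad s>0 .
\]

\begin{lemma}\label{lem:filter}
Uniformly in $p=p(t)$, $t\in[\delta,T]$, we have $\sup K_p\le Cp\sqrt M$ and
\begin{equation}\label{eq:leak}
\int_{\Lambda_p^c}K_p(\xi)\,d\xi+\frac1{f_0(\lambda_p)}\int_{\Lambda_p^c}K_p\,d\nu=O(m^{-5/4}).
\end{equation}
Moreover, $\sup_s\Gamma1(s)\le1+o(1)$, the norm of $\Gamma$ on $L^2$ is at most $1+o(1)$, and $\|\Gamma v_n-v\|\to0$ whenever $v_n$ is admissible with limit $v$.
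\end{lemma}

\begin{proof}
Since $|D_p(x)|\ge1-p^2x^2/24$, the function $|D_p|^{2M}$ is bounded below on $|x|\le1/(p\sqrt M)$. Hence $\sup K_p=c_p^2\le Cp\sqrt M$. Write $\lambda=\lambda_p$, and let $x\in[0,\pi]$ be the distance from $\xi$ to $\lambda$ modulo $2\pi$. As $p\lambda=2\pi Q$,
\begin{equation}\label{eq:Kbound}
K_p(\xi)\le Cp\sqrt M\Big(\frac{\pi|\sin(p\xi/2)|}{px}\Big)^{2M}=Cp\sqrt M\Big(\frac{\lambda|\sin(p\xi/2)|}{2Qx}\Big)^{2M}.
\end{equation}
The first term of \eqref{eq:leak} is the second one for $d_0=0$ and constant $g$, so we bound the second. On $2\pi/p<x\le\lambda/2$, the density of $\nu$ is at most $Cf_0(\lambda)$. This region contributes $O(4^{-M})=O(m^{-\log4})$, and $\log4>5/4$.

Let now $x>\lambda/2$, and let $\bar d$ be an integer bounding $|d_0|$ on $I$. We claim that
\[
|\sin(p\xi/2)|^{2\bar d}\{\chi(\xi)/\chi(\lambda)\}^{-2d_0}\le C(Qx/\lambda)^{2\bar d}.
\]
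For $d_0\ge0$, this follows from $|\sin(p\xi/2)|\le\min(1,p\chi(\xi)/2)$. For $d_0<0$, it follows from $\chi(\xi)\le\chi(\lambda)+x$. When $M>\bar d$, \eqref{eq:Kbound} then gives
\[
K_p(\xi)\{\chi(\xi)/\chi(\lambda)\}^{-2d_0}\le Cp\sqrt M\,Q^{-2(M-\bar d)}(\lambda/x)^2 .
\]
We integrate against $\nu^*/g(0)$. This measure has a bounded density on $[-\varepsilon,\varepsilon]$. Elsewhere it has mass at most $C_0$, and $x\ge\varepsilon/2$. The result is $O(\sqrt M\,Q^{1-2(M-\bar d)})$, which proves \eqref{eq:leak}.

Let $\vartheta$ be the probability density on $[-2\pi,2\pi]$ proportional to $\{\sin(y/2)/y\}^{2M}$. It is unimodal and bounded by $C\sqrt M$. For $|y|\le2\pi$ we have $p\sin(y/2p)=(y/2)(1+O(p^{-2}))$. Since $M/p^2\to0$ and $\int K_t^\circ\to1$, it follows that, uniformly,
\[
K_t^\circ(\xi)=(1+o(1))\,p\,\vartheta(p\xi-2\pi Q),\qquad p=p(t).
\]
The set $\{t:p(t)=p\}$ has length $\lambda_p/\{h(p-1)\}$, and $\lambda_p\sim\xi$ on $\Lambda_p$. So, with $\xi=hs$,
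\[
\Gamma1(s)\le(1+o(1))\sum_{p\in\Z}\xi\,\vartheta(p\xi-2\pi Q),
\]
with equality when $s$ stays in a compact subset of $(0,T)$. Only $s\le2T$ matters. The Riemann sum then equals $1+O(h\sqrt M)=1+o(1)$, by unimodality.

We also have $\int hK_t^\circ(hs)\,ds\le1$, so Schur's test bounds the norm of $\Gamma$ by $1+o(1)$. Finally, $K_t^\circ(hs)\ne0$ implies $|s/t-1|\le C/Q$. Hence $\Gamma v\to v$ in $L^2$ for continuous $v$ with compact support in $(0,T)$, and the last assertion follows by density.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:scal}]
There are five steps.

\emph{Step 1: restriction to the main lobe.} For $M\ge k$, the sequence $W_{p,\cdot}$ is a finite filter applied to $\Delta^kX$. Replace $H_p$ by $H_p\1_{\Lambda_p}$, with $p=p(t)$, and divide by $f_0(\lambda_p)^{1/2}$. By Condition~\ref{cond}, the resulting coefficients are
\[
W^\circ_{t,\tau}=\sum_s\phi_t(\tau-s)Z_s,\qquad\hat\phi_t(\xi)=\1_{\Lambda_p}(\xi)H_p(\xi)\frac{(1-e^{-i\xi})^{-k}\hat a(\xi)}{f_0(\lambda_p)^{1/2}}.
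\]
We have $|\hat\phi_t|^2=2\pi K_t^\circ\varrho_t$, where
\[
\varrho_t(\xi)=\{\chi(\xi)/\chi(\lambda_p)\}^{-2d_0}g(\xi)/g(0)=1+O(1/Q)\quad\text{on }\Lambda_p .
\]
Let $R^\circ(t)=N^{-1}\sum_{\tau=L}^n|W^\circ_{t,\tau}|^2$. By \eqref{eq:leak} and the Cauchy--Schwarz inequality, $\E|R(t)-R^\circ(t)|=O(m^{-5/8})$. In particular $\E R(t)\le C$, and $\sqrt m\int v_n(R-R^\circ)\to0$ in $L^1(\P)$.

\emph{Step 2: the mean.} The kernel $K_t^\circ$ is symmetric about $\lambda_p$. A second order Taylor expansion of $\chi^{-2d_0}$ and \eqref{eq:leak} give
\[
\E R^\circ(t)=\sum_j|\phi_t(j)|^2=1+\int K_t^\circ(\xi)\Big(\frac{g(\xi)}{g(0)}-1\Big)d\xi+O(Q^{-2}+Q^{-1}m^{-1/2}).
\]
Since $Q^{-2}=o(m^{-1/2})$ and $b_n$ is bounded on $(0,2T]$, Lemma~\ref{lem:filter} yields
\begin{equation}\label{eq:mean}
\sqrt m\int v_n(\E R^\circ-1)=\int(\Gamma v_n)b_n+o(1)=\int vb_n+o(1)=O(1).
\end{equation}

\emph{Step 3: the quadratic form.} Define the Hermitian matrix
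\[
A_{ss'}=\frac1N\sum_{\tau=L}^n\int v_n(t)\,\phi_t(\tau-s)\overline{\phi_t(\tau-s')}\,dt,\qquad s,s'\in\Z,
\]
and let $B=\operatorname{Re}A$. Then
\begin{equation}\label{eq:split}
\int v_n(R^\circ-\E R^\circ)=\sum_sB_{ss}(Z_s^2-1)+\sum_{s\ne s'}B_{ss'}Z_sZ_{s'} ,
\end{equation}
as one sees by truncating the sums over $s$ and passing to the limit in $L^1(\P)$. Extending the sum over $\tau$ to $\Z$ and using Parseval's identity, we get
\begin{equation}\label{eq:op}
\|B\|_\op\le\|A\|_\op\le\frac1N\sup_\xi\int|v_n(t)||\hat\phi_t(\xi)|^2dt\le\frac{C\log^2m}{nh}=O\Big(\frac{\log^2m}m\Big).
\end{equation}
Directly from the definition,
\begin{equation}\label{eq:diag}
\max_s|B_{ss}|\le C/n,\qquad\sum_s|B_{ss}|\le C .
\end{equation}

\emph{Step 4: the off-diagonal term.} Each $\hat\phi_t$ is supported in $(0,\pi)$, so $A\bar A=0$ and $2\|B\|_\HS^2=\|A\|_\HS^2$. For $F\in L^2(-\pi,\pi)$, define the seminorm $[F]$ by
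\[
[F]^2=\sum_{|j|<N}\Big(1-\frac{|j|}N\Big)\Big|\int F(\xi)e^{ij\xi}d\xi\Big|^2\le2\pi\int|F|^2 .
\]
Then
\[
\|A\|_\HS^2=\frac1N\iint v_n(t)v_n(t')[F_{t,t'}]^2\,dt\,dt',\qquad F_{t,t'}=\frac{\hat\phi_t\overline{\hat\phi_{t'}}}{2\pi}.
\]
The phase of $\hat a$ cancels in $F_{t,t'}$. Indeed, let $p'=p(t')$ and $F^0=H_p\overline{H_{p'}}$. Then $F_{t,t'}=F^0(1+O(1/Q))$ on $\Lambda_p\cap\Lambda_{p'}$, and $F_{t,t'}=0$ elsewhere. The integral of $|F^0|^2$ outside $\Lambda_p\cap\Lambda_{p'}$ is $O(p(\delta)\sqrt M\,m^{-5/4})=O(m^{-3/4}/h)$, by Lemma~\ref{lem:filter} and \eqref{eq:length}. Also, $F^0$ is a trigonometric polynomial of degree less than $L=o(N)$, so $[F^0]^2\sim2\pi\int|F^0|^2$. By the triangle inequality for $[\,\cdot\,]$, uniformly in $t$ and $t'$,
\[
[F_{t,t'}]^2=2\pi(1+o(1))\int K_t^\circ K_{t'}^\circ+o(1/h).
\]
Now $\iint v_n(t)v_n(t')\int K_t^\circ K_{t'}^\circ=\|\Gamma v_n\|^2/h$, and the same expression with $|v_n|$ is $O(1/h)$. Since $Nh\sim2\pi m$, we obtain $2m\|B\|_\HS^2\to\|v\|^2$.

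By \eqref{eq:diag}, $m\sum_sB_{ss}^2=O(m/n)\to0$. With \eqref{eq:op}, Lemma~\ref{lem:qf} below shows that $\sqrt m\sum_{s\ne s'}B_{ss'}Z_sZ_{s'}$ is bounded in $L^2(\P)$ and converges in law to $\calN(0,\|v\|^2)$.

\emph{Step 5: the diagonal term.} Let $1\le r<2$ and suppose that $|Z_s|^{2r}$ is uniformly integrable. Split $Z_s^2$ according to whether it exceeds a level $\omega$, and center both parts conditionally on $\mathcal F_{s-1}$. Bound the first part in $L^2$. For the second, use the inequality $\E|\sum\xi_s|^r\le2\sum\E|\xi_s|^r$, valid for martingale differences \cite{vBE65}. With \eqref{eq:diag}, this gives
\begin{equation}\label{eq:vbe}
\Big\|\sum_sB_{ss}(Z_s^2-1)\Big\|_r\le C\omega n^{-1/2}+\eta(\omega)\Big(\sum_s|B_{ss}|^r\Big)^{1/r},
\end{equation}
where $\eta(\omega)\to0$ as $\omega\to\infty$. Taking $r=1$ shows that the diagonal term is $o_\P(1)$, and (a) follows.

Under (L-1), take $r=q_\beta/2$. By \eqref{eq:diag} and \eqref{eq:band},
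\[
\Big(\sum_s|B_{ss}|^r\Big)^{1/r}\le Cn^{1/r-1}=Cn^{-\beta/(1+2\beta)}=O(m^{-1/2}).
\]
Letting $n\to\infty$ and then $\omega\to\infty$ in \eqref{eq:vbe}, we see that the diagonal term is $o(m^{-1/2})$ in $L^1(\P)$.

Under (L-2), the same conclusion follows with $r=1$ if $\sum_s|B_{ss}|=O(m^{-1/2})$. We check this when $\int v_n=0$. Shifting the interval $\{L,\dots,n\}$ by $j$ changes its indicator at no more than $2|j|$ points. Hence
\[
\sum_s|B_{ss}|\le\Big|\int v_n\E R^\circ\Big|+\frac2N\int|v_n(t)|\sum_j|j||\phi_t(j)|^2dt .
\]
The first term is $O(m^{-1/2})$ by \eqref{eq:mean}. Since $H_p$ vanishes at the endpoints of $\Lambda_p$, the function $\hat\phi_t$ is Lipschitz. By (L-2) and $\|H_p'\|\le L\|H_p\|$, we have $\|\hat\phi_t'\|\le C(L+1/\lambda_p)\le CL$. By the Cauchy--Schwarz inequality and \eqref{eq:length}, the second term is $O(L/N)=o(m^{-1/2})$. This proves (b).

If $X$ is Gaussian, the steps above bound $\sqrt m\int v_n(R-1)$ in $L^1(\P)$. This variable is a polynomial of degree two in a Gaussian vector. On such polynomials all $L^r$ norms are equivalent, with constants independent of the dimension \cite[Chapter~5]{Jan97}. This proves (c).
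\end{proof}

\section{A lower bound for Gaussian processes}\label{sec:lower}

In this section $m=m_*$, so that $m^{-1/2}(|\lambda|/h)^\beta=\gamma|\lambda|^\beta$. We call $(\theta,\mu)$ a \emph{truncated parameter} if
\[
\mu(t)=\{c-2\theta\log t+b(t)\}\1_{(0,T]}(t)
\]
for some $c\in\R$, $b\in\calB$ and $T\ge1$ such that
\begin{equation}\label{eq:T}
2\{|c|+2|\theta|(1+\log t)\}\le t^\beta\qquad\text{for all }t\ge T .
\end{equation}
Such a $\mu$ is in $L^2$, and it is itself a drift of the model \eqref{eq:wn} with the same $\theta$.

\begin{proposition}\label{prop:lower}
Let $(\theta_i,\mu_i)$ be finitely many truncated parameters, with prior probabilities $\pi_i$, and let $\ell_i$ be bounded nonnegative Borel functions. Let $d_*\notin\Z+1/2$ be an interior point of $I$. For large $n$, there are processes $X^{(i)}\in\calG$ with memory parameters $d_*+\theta_i/\sqrt m$ such that
\[
\liminf_{n\to\infty}\inf_{\hat d}\sum_i\pi_i\E_{X^{(i)}}\ell_i\big(\sqrt m(\hat d-d_*)\big)\ge\inf_{\hat\theta}\sum_i\pi_i\E_{\mu_i}\ell_i(\hat\theta),
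\]
where $\E_{\mu_i}$ refers to the observation $dY=\mu_i\,dt+d\mathbb B$.
\end{proposition}

\begin{proof}
Let $c_i,b_i,T_i$ correspond to $\mu_i$. Put $\psi_i(\lambda)=0$ for $|\lambda|>T_ih$, and otherwise
\[
1+\psi_i(\lambda)=\exp\Big(\frac{c_i-2\theta_i\log(\chi(\lambda)/h)}{\sqrt m}\Big)\Big(1+\frac{b_i(|\lambda|/h)}{\sqrt m}\Big).
\]
Write $\chi^{-2d_*}(1+\psi_i)=\chi^{-2(d_*+\theta_i/\sqrt m)}g_i$. For $|\lambda|\le T_ih$, we have $g_i(\lambda)/g_i(0)=1+m^{-1/2}b_i(|\lambda|/h)$. For larger $|\lambda|$, this ratio is the reciprocal of the exponential above, whose argument is $O(m^{-1/2}\log n)$. By \eqref{eq:T} and $2/\pi\le\chi(\lambda)/|\lambda|\le1$, the function $g_i$ satisfies \eqref{eq:holder} on all of $[-\pi,\pi]$ for large $n$. Also $\int g_i/g_i(0)\to2\pi<C_0$.

Let $k_*$ be the least nonnegative integer exceeding $d_*-1/2$. Put $a=k_*-d_*>-1/2$ and $w=\chi^{2a}$. Let $U=\Delta^{k_*}X^{(i)}$ be centered Gaussian with spectral density $w(1+\psi_i)$, and let $X^{(i)}_\tau=0$ for $-k_*<\tau\le0$. Then $X^{(i)}\in\calG$ for large $n$, and the sample is a function of $(U_1,\dots,U_n)$. Let $\Sigma_i$ be the covariance matrix of this vector, and let $\Sigma_*$ be the one for the spectral density $w$.

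The matrix $\mathbf T_i=\Sigma_*^{-1/2}\Sigma_i\Sigma_*^{-1/2}-\mathrm{Id}$ represents multiplication by $\psi_i$ in $L^2(w)$, compressed to the polynomials in $e^{i\lambda}$ of degree less than $n$. Let $P_0,\dots,P_{n-1}$ be an orthonormal basis of this space and $\calK_n=\sum_j|P_j|^2$. The compression $\mathbf T(\psi)$ of any real function $\psi$ satisfies
\begin{equation}\label{eq:compress}
\|\mathbf T(\psi)\|_\op\le\sup|\psi|,\qquad\|\mathbf T(\psi)\|_\HS^2\le\sum_j\int\psi^2|P_j|^2w=\int\psi^2\calK_nw .
\end{equation}
We have $\sqrt m\,\psi_i(ht)\to\mu_i(t)$ and
\[
\sqrt m\,|\psi_i(ht)|\le C(1+|\log t|)\max(1,t^{-C/\sqrt m}).
\]
The last factor is bounded when $ht\ge1/(4n)$. By Lemma~\ref{lem:chris} below, the frequencies $|\lambda|\le1/(4n)$ contribute $O(m^{-1}\log^2m)$ to $\int\psi_i^2\calK_nw$. Splitting $\psi_i$ at $|\lambda|=1/(4n)$ in \eqref{eq:compress} therefore gives $\|\mathbf T_i\|_\op\to0$. On the other frequencies we use Lemma~\ref{lem:chris}, dominated convergence and $nh=2\pi m$. For all real numbers $z_i$, we find
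\begin{equation}\label{eq:gram}
\limsup_{n\to\infty}\frac12\Big\|\sum_iz_i\mathbf T_i\Big\|_\HS^2\le\Big\|\sum_iz_i\mu_i\Big\|^2 .
\end{equation}

It is enough to argue along subsequences on which the matrix $(\frac12\tr\mathbf T_i\mathbf T_j)$ has a limit $\Omega$. Under $\calN(0,\Sigma_*)$, the log-likelihood ratio of $\calN(0,\Sigma_i)$ is, with $G$ a standard Gaussian vector,
\[
-\tfrac12\log\det(\mathrm{Id}+\mathbf T_i)+\tfrac12G^\top\{\mathrm{Id}-(\mathrm{Id}+\mathbf T_i)^{-1}\}G=\tfrac12(G^\top\mathbf T_iG-\tr\mathbf T_i)-\tfrac14\|\mathbf T_i\|^2_\HS+o_\P(1).
\]
Diagonalizing linear combinations of the $\mathbf T_i$ and applying Lindeberg's theorem, we see that these variables converge jointly to a Gaussian vector with means $-\Omega_{ii}/2$ and covariance $\Omega$. The likelihood ratios $\mathsf L_i$ thus converge in law to those of a Gaussian shift experiment whose means $\mu_i'$ have Gram matrix $\Omega$. They are uniformly integrable, because they and their limits have mean one. The Bayes risk is the expectation of $\inf_y\sum_i\pi_i\ell_i(y)\mathsf L_i$, a Lipschitz function of $(\mathsf L_i)$. It therefore converges to the Bayes risk in the shift experiment.

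By \eqref{eq:gram}, there is a linear contraction which maps each $\mu_i$ to $\mu_i'$. Applying it to $dY$ and adding independent Gaussian noise reproduces the shift experiment. The Bayes risk of that experiment is thus at least the one based on $Y$.
\end{proof}

\section{Reduction of the limit model}\label{sec:limit}

We show that almost minimax rules in \eqref{eq:wn} can be taken of a form that the scalogram can imitate. The argument combines the minimax theorem with Hunt--Stein averaging; see \cite{LeC86} for both.

Write $Y(v)=\int v\,dY$. Let $\mathcal V$ be the space of bounded measurable functions $v$ with compact support in $(0,\infty)$ such that $\int v=\int v(t)\log t\,dt=0$. Let $w_1=w_u$ for $u=\1_{[1,2]}$, so that $\int w_1=0$ and $-2\int w_1\log t\,dt=1$. Choose a bounded $w_0$ supported in $[1,2]$ with $\int w_0=1$ and $\int w_0\log t\,dt=0$. The variables
\[
e_0=Y(w_0)-c,\qquad e_1=Y(w_1)-\theta,\qquad Y(v),\quad v\in\mathcal V,
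\]
are functions of $(b,\mathbb B)$ only. A \emph{simple rule} is a finite mixture of estimators
\begin{equation}\label{eq:simple}
Y(w_1)+\varphi(Y(v_1),\dots,Y(v_l)),\qquad v_j\in\mathcal V,\quad\varphi\text{ bounded and continuous}.
\end{equation}
Its risk is a function $\mathsf r(b)$ of $b$ alone. Let $\rho^+(\ell)$ be the infimum of $\sup_b\mathsf r(b)$ over simple rules. Let $\rho^-(\ell)$ be the supremum of the Bayes risks of finitely supported priors on truncated parameters. Clearly $\rho^-(\ell)\le\rho_\beta(\ell)\le\rho^+(\ell)$.

\begin{proposition}\label{prop:limit}
If the loss $\ell$ is bounded, then $\rho^-(\ell)=\rho_\beta(\ell)=\rho^+(\ell)$. For any loss, $\rho^+(\ell)=\rho_\beta(\ell)=\lim_{\omega\to\infty}\rho_\beta(\ell\wedge\omega)$.
\end{proposition}

\begin{proof}
Let $\ell$ be bounded. We equip $\calB$ with the topology of weak convergence in $L^2(0,T)$ for every $T$, which makes it compact and metrizable. The risk functions of simple rules form a convex subset of $C(\calB)$, disjoint from the open convex set $\{f:\max f<\rho^+(\ell)\}$. By the Hahn--Banach and Riesz theorems, there is a probability $\pi$ on $\calB$ with $\int\mathsf r\,d\pi\ge\rho^+(\ell)$ for every simple rule.

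The indicator of any compact interval of $(0,\infty)$ is a linear combination of $w_0$, $w_1$ and an element of $\mathcal V$. Hence $Y$ is determined by $\mathbf P=(Y(w_0),Y(w_1))$ and a sequence $\mathbf V=(Y(v_j))_{j\ge1}$ with $v_j\in\mathcal V$. When $b\sim\pi$, any measurable function $F(\mathbf V)$ is a limit in probability of bounded continuous functions of finitely many coordinates. Therefore
\begin{equation}\label{eq:equiv}
\E\,\ell(e_1+F(\mathbf V))\ge\rho^+(\ell).
\end{equation}

Now let $(c,\theta)$ be uniform on $[-\omega,\omega]^2$ and independent of $(b,\mathbb B)$. Given $(b,\mathbb B)$, the vector $\mathbf P$ is uniform on this square shifted by $(e_0,e_1)$. So the law of $(\mathbf P,e_1,\mathbf V)$ is within total variation distance $\E(|e_0|+|e_1|)/(2\omega)\le C/\omega$ of the law under which $\mathbf P$ is uniform on the square and independent of $(e_1,\mathbf V)$. Any nonrandomized estimator can be written $Y(w_1)+F(\mathbf P,\mathbf V)$. By \eqref{eq:equiv}, its Bayes risk is at least $\rho^+(\ell)-C/\omega$. The same follows for randomized estimators by conditioning.

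Choose $T$ satisfying \eqref{eq:T} on the whole square, and multiply each drift by $\1_{(0,T]}$. This replaces the observation on $(T,\infty)$ by independent noise, so the Bayes risk does not decrease. We now have a prior on truncated parameters, which lie in the separable space $\R\times L^2$. Up to a set of mass $\eta$, cover them by finitely many disjoint Borel sets of diameter at most $\eta$, and move all the mass to one truncated parameter in each set. The laws of $Y$ under drifts $\mu$ and $\mu'$ are within total variation distance $\|\mu-\mu'\|$, and $\ell$ is bounded and uniformly continuous. So the Bayes risk changes by an amount which tends to zero with $\eta$. Hence $\rho^-(\ell)\ge\rho^+(\ell)-C/\omega$ for every $\omega$, which proves the first claim.

For a general loss, let $\varphi_\omega$ be the projection of $\varphi$ on $[-\omega,\omega]$, and let $\ell_\omega=\ell\wedge\ell(2\omega)$. Distinguishing whether or not $|e_1|\le\omega$, we get
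\[
\ell(e_1+\varphi_\omega)\le\ell_\omega(e_1+\varphi)+\ell(2e_1)\1(|e_1|>\omega).
\]
The expectation of the last term tends to zero uniformly in $b$. Thus $\rho^+(\ell)\le\rho_\beta(\ell_\omega)+o(1)$ as $\omega\to\infty$. Since $\rho_\beta(\ell_\omega)\le\rho_\beta(\ell)\le\rho^+(\ell)$, the second claim follows.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Let $y(t)=x(t)-\bar x$ and $u_n=u\1_{[\delta,T]}$. Since $x(t)-\log t\to0$ uniformly on $[\delta,T]$, we have $\bar x\to\mu_u$ and $|y|\le C\log m$. Hence $v_n=-u_ny/(2J_u)$ is admissible with limit $w_u$, and $\int v_n=0$. The sequence $u_ny^2$ is also admissible, so Proposition~\ref{prop:scal}(a) gives $\hat J=\int u_ny^2R\to J_u$ in probability.

The function $S(t)$ is a positive multiple of $e^{-2d_0y(t)}R(t)$. The derivative of the contrast at $d_0+z$ therefore has the sign of the nondecreasing function
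\[
\Psi(z)=\int u_n\,y\,e^{2zy}R .
\]
Put $\zeta_n=\sqrt m\int v_nR=-\sqrt m\,\Psi(0)/(2J_u)$. This sequence is tight by Proposition~\ref{prop:scal}(b). Uniformly for bounded $z$,
\[
\sqrt m\,\Psi(z/\sqrt m)=\sqrt m\,\Psi(0)+2z\hat J+O_\P(m^{-1/2}\log^3m)=2J_u(z-\zeta_n)+o_\P(1).
\]
For each $\eta>0$, with probability tending to one, $\Psi$ is thus negative at $(\zeta_n-\eta)/\sqrt m$ and positive at $(\zeta_n+\eta)/\sqrt m$. So a minimizer exists, and
\begin{equation}\label{eq:lin}
\sqrt m\,(\hat d_{u,m}-d_0)=\sqrt m\int v_nR+o_\P(1).
\end{equation}
The theorem follows from Proposition~\ref{prop:scal}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Since $\calG\subset\calL$, it suffices to prove the upper bound on $\calL$ and the lower bound on $\calG$. We use the notation of \eqref{eq:J}.

Let $s=(2\kappa z)^{1/\beta}$ and $m=sm_*$. Then $|b_n(t)|\le s^{\beta+1/2}t^\beta$, so the bias in Theorem~\ref{thm:clt} is at most $s^{\beta+1/2}V/(2J)$ in absolute value. The limiting standard deviation is $\|v\|/(2J)$. Along any sequence of processes in $\calL$, each of the two tail probabilities therefore has upper limit at most
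\[
\Phi\Big(\frac{\sqrt s\,(s^\beta V-2Jz)}{\|v\|}\Big)=\Phi\big(-2z\sqrt s\,\|v\|\big)=\Phi\big(-C_\beta z^{1+1/(2\beta)}\big).
\]
Here we used $s^\beta V-2Jz=2z(\kappa V-J)=-2z\|v\|^2$.

For the lower bound, let $z'>z$, $s'=(2\kappa z')^{1/\beta}$ and $\mu_\pm(t)=\pm2z'v(t/s')$. By \eqref{eq:opt}, $|v(t)+\log t|\le\kappa t^\beta$, and hence
\[
|\mu_\pm(t)\mp(2z'\log s'-2z'\log t)|\le t^\beta .
\]
As $v$ has bounded support, the pairs $(\pm z',\mu_\pm)$ are truncated parameters. Apply Proposition~\ref{prop:lower} with equal prior probabilities, $\ell_+(y)=\1(y\le0)$ and $\ell_-(y)=\1(y>0)$. The Bayes risk for testing $\mu_+$ against $\mu_-$ is $\Phi(-\|\mu_+\|)=\Phi(-C_\beta z'^{\,1+1/(2\beta)})$. An error under $X^{(+)}$ implies $\sqrt{m_*}(\hat d-d_0)<-z$, and an error under $X^{(-)}$ implies $\sqrt{m_*}(\hat d-d_0)>z$. It remains to let $z'\downarrow z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loss}]
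Let $m=m_*$. For bounded $\ell$, Proposition~\ref{prop:lower} with $\ell_i=\ell(\cdot-\theta_i)$ shows that the lower limit over $\calG$ is at least $\rho^-(\ell)$. This equals $\rho_\beta(\ell)$ by Proposition~\ref{prop:limit}. For unbounded $\ell$, apply this to $\ell\wedge\omega$ and let $\omega\to\infty$.

For the upper bound, fix a rule \eqref{eq:simple}, and take $T\ge2$ so large that $(0,T]$ contains the supports of the $v_j$. Let $\check d$ be the projection of $\hat d_{u,m}$, with $u=\1_{[1,2]}$, on $[\min I-1,\max I+1]$. It still satisfies \eqref{eq:lin}. Define
\[
\hat Y(v)=\sqrt m\,\frac{\int v\,e^{2\check dx}S}{\int_1^2e^{2\check dx}S},\qquad\tilde d=\check d+m^{-1/2}\varphi(\hat Y(v_1),\dots,\hat Y(v_l)),
\]
with $\hat Y(v)=0$ if the denominator vanishes. In the ratio we may replace $e^{2\check dx}S$ by $e^{2(\check d-d_0)x}R$. The denominator then tends to $1$ in probability. For $v\in\mathcal V$, the function $x$ is bounded on the support of $v$, and
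\[
\sqrt m\int v\,e^{2(\check d-d_0)x}R=\sqrt m\int vR+2\sqrt m(\check d-d_0)\int vxR+o_\P(1).
\]
By Proposition~\ref{prop:scal}(a), $\int vxR\to\int v\log t\,dt=0$. Hence $\hat Y(v)=\sqrt m\int vR+o_\P(1)$.

Take any sequence of processes in $\calL$. Then $b_n\in\calB$, and by compactness we may assume that $b_n\to b$ in $\calB$. By \eqref{eq:lin}, Proposition~\ref{prop:scal}(b) and the Cram\'er--Wold device,
\[
\big(\sqrt m(\check d-d_0),\hat Y(v_1),\dots,\hat Y(v_l)\big)\cl\big(e_1,Y(v_1),\dots,Y(v_l)\big),
\]
where the limit is taken under the parameter $b$. For bounded $\ell$, the risk of $\tilde d$ thus tends to $\mathsf r(b)$. The same holds for finite mixtures. So the upper limit of the minimax risk over $\calL$ is at most $\rho^+(\ell)=\rho_\beta(\ell)$.

For unbounded $\ell$ and $X\in\calG$, the same argument applies once we know that $\sqrt m(\check d-d_0)$ is bounded in every $L^r(\P)$. We use the notation of the proof of Theorem~\ref{thm:clt}. By Proposition~\ref{prop:scal}(c) and Markov's inequality, the event $\{\hat J\ge J_u/2,\ |\Psi(0)|\le m^{-1/4}\}$ fails with probability $O(m^{-r})$ for every $r$. When $2|z|\sup|y|\le1$, we have $y(e^{2zy}-1)/z\ge y^2$, and hence $\{\Psi(z)-\Psi(0)\}/z\ge\hat J$. On the event above, it follows for large $n$ that $\sqrt m|\check d-d_0|\le2\sqrt m|\Psi(0)|/J_u=4|\zeta_n|$. Off the event, $|\check d-d_0|\le C$. Since $\zeta_n$ is bounded in every $L^r(\P)$, the proof is complete.
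\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moment}]
The idea is to place a fraction $\epsilon$ of the innovation variance in rare jumps. We then choose the phase of $\hat a$ so that the sample is almost white noise when no jump occurs nearby. We may assume $\eta<1$, and we fix a large $n$. Put
\[
\epsilon=(\eta/n)^{1-2/q},\qquad\theta=c_1\epsilon/\log n,\qquad F=\chi^{-2\theta}.
\]
The Fourier coefficients $\sigma_j=(2\pi)^{-1}\int Fe^{ij\lambda}d\lambda$ are the autocovariances of fractional noise. For $j\ge1$ and $\theta\le1/4$,
\[
0<\sigma_j=\sigma_0\prod_{l=1}^j\frac{l-1+\theta}{l-\theta}\le C\theta j^{2\theta-1}.
\]
So if $c_1$ is a small enough constant, $P(\lambda)=\sum_{1\le|j|<n}\sigma_je^{ij\lambda}$ satisfies $|P|\le\epsilon/4$. By the Fej\'er--Riesz theorem, there is a real sequence $\alpha$ supported in $\{0,\dots,n-1\}$ with $|\hat\alpha|^2=1/4+P/\epsilon\le1/2$. The $n\times n$ Toeplitz matrices $\Sigma$ and $\Sigma_\alpha$ with symbols $F$ and $|\hat\alpha|^2$ satisfy
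\begin{equation}\label{eq:white}
\Sigma-\epsilon\Sigma_\alpha=(\sigma_0-\epsilon/4)\,\mathrm{Id}.
\end{equation}

Let $\zeta=\hat\alpha/\sqrt F$. Since $F\ge2^{-1/2}$, we have $|\zeta|^2\le2^{-1/2}$. For $\omega>0$, put $E(\lambda)=e^{i\omega\lambda|\lambda|}$ and
\[
\hat a=\sqrt F\,\frac{\zeta+E}{1+\bar\zeta E}=\hat\alpha+\sqrt F(1-|\zeta|^2)\sum_{l\ge1}(-\bar\zeta)^{l-1}E^l .
\]
Then $|\hat a|^2=F$, and $a$ is real because $\hat a(-\lambda)=\overline{\hat a(\lambda)}$. By van der Corput's lemma, the integral of $E^le^{ij\lambda}$ over any interval is $O(\omega^{-1/2})$, uniformly in $j\in\Z$ and $l\ge1$. The series converges geometrically, and its integrable coefficients can be approximated in $L^1$ by step functions. Hence $\sup_j|a_j-\alpha_j|\to0$ as $\omega\to\infty$.

Let $Z_s=\sqrt{1-\epsilon}\,G_s+Z'_s$, where all the variables are independent, $G_s$ is standard normal, and $Z_s'$ takes each of the values $\pm\sqrt{\epsilon n/\eta}$ with probability $\eta/(2n)$ and is zero otherwise. Then $\E Z_s'^2=\epsilon$ and $\E|Z_s'|^q=1$. So $X=a*Z$ belongs to $\calL_q$ and has memory parameter $\theta$.

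The vector $(X_1,\dots,X_n)$ is the sum of three independent terms: an $\calN(0,(1-\epsilon)\Sigma)$ vector, the contribution of the $Z_s'$ with $2-n\le s\le n$, and that of the other $Z_s'$. As $\omega\to\infty$, the second term tends to $(\alpha*Z')_{1\le\tau\le n}$. The third has uniformly small coefficients, and its covariance tends to $\epsilon(\Sigma-\Sigma_\alpha)$. It is therefore asymptotically Gaussian. The first term has a fixed nondegenerate Gaussian law, so the sum converges in total variation. Its limit is $(\alpha*Z')_{1\le\tau\le n}$ plus an independent $\calN(0,\Sigma-\epsilon\Sigma_\alpha)$ vector.

The vector $(\alpha*Z')_{1\le\tau\le n}$ vanishes with probability at least $1-2\eta$. By \eqref{eq:white}, for large $\omega$ the sample is within total variation distance $3\eta$ of a Gaussian white noise, which belongs to $\calL_q$ and has memory parameter $0$. Under one of these two laws, any estimator errs by at least $\theta/2$ with probability at least $(1-3\eta)/2$. Since $\eta$ is arbitrary, this proves the theorem.
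\end{proof}

Two lemmas remain to be proved. The first uses Lindeberg's replacement method, in the spirit of Rotar' \cite{Rot79}. For i.i.d.\ variables, the sufficiency of two moments when the diagonal vanishes is known; see \cite{BGK07}.

\begin{lemma}\label{lem:qf}
For each $n$, let $\{Z_s\}$ be martingale differences with conditional variance one, and suppose that $Z_s^2$ is integrable uniformly in $s$ and $n$. Let $B=B_n$ be real symmetric matrices with zero diagonal such that $2\|B\|_\HS^2\to\sigma^2$ and $\|B\|_\op\to0$. Then $\sum B_{ss'}Z_sZ_{s'}$ has variance $2\|B\|_\HS^2$ and converges in law to $\calN(0,\sigma^2)$.
\end{lemma}

\begin{proof}
The products $Z_sZ_{s'}$, $s<s'$, are orthonormal. This gives the variance, and allows us to assume that $B$ has finitely many nonzero entries. For independent standard normal variables $G_s$, the result follows by diagonalizing $B$ and applying Lindeberg's theorem.

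Take the $G_s$ independent of the filtration, and replace $Z_s$ by $G_s$ one index at a time, starting with the largest. At index $s$, the form changes from $U+2\beta_sVZ_s$ to $U+2\beta_sVG_s$. Here $\beta_s^2=\sum_{s'}B_{ss'}^2\le\|B\|_\op^2$, and $U$ and $V$ depend only on $(Z_{s'})_{s'<s}$ and $(G_{s'})_{s'>s}$. The variable $V$ is a linear combination of these martingale differences, with a coefficient vector of norm one.

The variables $V^2$ are uniformly integrable. Indeed, truncation and conditional centering split $V$ into a part with small $L^2$ norm and a combination of bounded martingale differences, and the latter is bounded in $L^4$ by Burkholder's inequality.

Given $(U,V)$, the variables $Z_s$ and $G_s$ have the same first two moments. By Taylor's formula, the characteristic function at a fixed point changes by at most
\[
C\beta_s^2\,\E[V^2Z_s^2(1\wedge\beta_s|VZ_s|)]\le C\beta_s^2\big\{\E[V^2\1(|V|>\omega)]+\omega^2\E[Z_s^2(1\wedge\beta_s\omega|Z_s|)]\big\}
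\]
plus the same quantity with $G_s$ in place of $Z_s$. The term in braces tends to zero uniformly in $s$ when $n\to\infty$ and then $\omega\to\infty$. Since $\sum_s\beta_s^2=\|B\|_\HS^2$ is bounded, the lemma follows.
\end{proof}

The second lemma contains classical bounds on Christoffel functions; compare \cite{MNT91}. We give a short proof in the form needed here.

\begin{lemma}\label{lem:chris}
Let $a>-1/2$ and $w=\chi^{2a}$, and define $\calK_n$ as in Section~\ref{sec:lower}. Then $\calK_n(\lambda)w(\lambda)\le Cn$ for $1/(4n)\le|\lambda|\le\pi$, and $\calK_n(\lambda)w(\lambda)\le(1+o(1))n/(2\pi)$ as $n|\lambda|\to\infty$. For $|\lambda|\le1/(4n)$, we have $\calK_n(\lambda)\le Cn^{1+2a}$.
\end{lemma}

\begin{proof}
Recall that $\calK_n(\lambda)$ is the supremum of $|P(\lambda)|^2$ over polynomials $P$ in $e^{i\xi}$ of degree less than $n$ with $\int|P|^2w=1$. Fix such a $P$ and a positive integer $l\ge|a|$. For $p\ge1$ and $\lambda\ne0$, put
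\[
P_1(\xi)=\chi(\lambda)^{a-l}(1-e^{i\xi})^lD_p(\lambda-\xi)^{2l}.
\]
This is a polynomial in $e^{i\xi}$ of degree at most $2lp$, and $|P_1(\lambda)|^2=w(\lambda)$. We have $\chi(\xi)\le\chi(\lambda)+\chi(\lambda-\xi)$, $|D_p|\le1$ and $\chi|D_p|\le2/p$. Since $0\le l-a\le2l$, it follows that $|P_1|^2\le\{1+2/(p\chi(\lambda))\}^{4l}w$. The Cauchy--Schwarz inequality, applied to the coefficients of $PP_1$, gives
\[
|P(\lambda)|^2w(\lambda)\le\frac{n+2lp}{2\pi}\int|PP_1|^2\le\frac{n+2lp}{2\pi}\Big(1+\frac2{p\chi(\lambda)}\Big)^{4l}.
\]
The choice $p=n$ gives the first bound. The choice $p=\lceil\eta n\rceil$, with $\eta$ arbitrarily small, gives the second.

By the first bound and $|D_n|\le\min(1,2/(n\chi))$, we have $|PD_n|^2\le Cn^{1+2a}$ outside $(-1/(4n),1/(4n))$. Bernstein's inequality $\|(PD_n)'\|_\infty\le2n\|PD_n\|_\infty$ shows that the overall supremum of $|PD_n|$ is at most twice its supremum outside this interval. Since $|D_n|\ge1/2$ on the interval, the last bound follows.
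\end{proof}

\end{document}
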